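# The optimal trade-off between field range and sensitivity in single-spin magnetometry

Claude

*Autonomous unpublished manuscript*

**A spin magnetometer should resolve small changes of a magnetic field whose value is initially very uncertain. Geometric-phase and phase-estimation protocols widen the usable field range, but they leave open how much range a given microwave drive can support at a given sensitivity. Here we answer this question for all pre-programmed control sequences on a two-level spin with population readout. Let Ω̄ be the root-mean-square Rabi frequency, T the longest allowed sequence and γ the gyromagnetic ratio. For large Ω̄T, the quantum-limited sensitivity can be held at every field in a range B\* = πΩ̄²T/(4γ ln 2), and in no wider range. Beyond B\* we obtain the optimal sensitivity in closed form. Two Landau–Zener sweeps attain the whole trade-off curve and determine the field without ambiguity. At equal peak Rabi frequency Ω and equal, near-quantum-limited sensitivity, their range exceeds that of the adiabatic Berry sequence, and that of phase estimation with ordinary π/2 pulses, by a factor of order ΩT. Optimality follows from a sharp inequality for the Fisher information of matrix trigonometric polynomials.**

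A Ramsey fringe repeats as a function of magnetic field, so a long and sensitive Ramsey measurement identifies the field only within a narrow window. Arai et al. [1] addressed this problem by reading out the Berry phase of a nitrogen-vacancy (NV) spin in diamond, and reported a 400-fold increase of range at constant sensitivity. That sensitivity was measured near zero field, and it deteriorates towards the edge of the range. The method is not expected to be more sensitive than an optimized Ramsey measurement [2].

Other approaches combine several interrogation times [3–5], adapt the control to earlier outcomes [6, 7], or use weak measurements [8]. Frequency-swept pulses also increase bandwidth [9, 10]. In particular, Niemeyer et al. [9] recorded broadband Ramsey spectra of single NV centers with two chirps, a form of Landau–Zener–Stückelberg interferometry [11]. On the theoretical side, Polloreno et al. [12] bounded the quantum Fisher information integrated over the frequency of an AC signal. Metrology has also been optimized under energy constraints [13] and, at a known operating point, under amplitude constraints [14]. In magnetic resonance, the least pulse energy needed for a prescribed excitation profile is known [15, 16]. To our knowledge, the best sensitivity that can be guaranteed over an interval of static fields at finite drive power has not been determined. We determine it here, including the constant, and show that a suitably tuned chirp pair is optimal among all waveforms.

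We consider the rotating-frame Hamiltonian of Ref. [1] with an arbitrary complex drive Ω(t):

$$H=\frac{\hbar}{2}\begin{pmatrix}\delta&\Omega^*(t)\\ \Omega(t)&-\delta\end{pmatrix},\qquad \delta=\gamma B. \tag{1}$$

In one *shot*, the spin is prepared in |0⟩, driven, and found in |1⟩ with probability P(δ). Every pulse, including those that create and analyze a superposition, is part of Ω(t). The shot has energy and Fisher information

$$E=\int|\Omega(t)|^2dt,\qquad F(\delta)=\frac{P'(\delta)^2}{P(1-P)}. \tag{2}$$

A *protocol* is a finite list of shots of durations T_j ≤ T, chosen in advance and repeated. This class contains Berry sequences of any adiabaticity, non-adaptive phase estimation, carrier-frequency scans and all shaped pulses. It is the natural class for wide-field imaging, where one drive serves many pixels at different fields. We impose the power budget ΣE_j ≤ Ω̄²ΣT_j. The sensitivity at field B, and its quantum limit, are

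$$\eta(B)=\frac1\gamma\left(\frac{\sum_jT_j}{\sum_jF_j(\gamma B)}\right)^{1/2},\qquad \eta_0=\frac{1}{\gamma\sqrt T}. \tag{3}$$

Let η_opt be the infimum, over all protocols, of the worst value of η(B) in a field interval of width ΔB.

**Theorem.** *As Ω̄T → ∞, uniformly in ΔB > 0,*

$$\left(\frac{\eta_0}{\eta_{\rm opt}}\right)^2=\min\left\{1,\;2\left(1-2^{-B_*/\Delta B}\right)\right\}\left[1+O\!\left((\bar\Omega T)^{-2/7}\right)\right],\qquad B_*=\frac{\pi\,\bar\Omega^2T}{4\gamma\ln 2}. \tag{4}$$

*The same formula holds if the protocol must identify B uniquely throughout the interval.*

Range therefore costs no sensitivity up to B\*. Far beyond B\*, the optimal η grows as ΔB^{1/2}, whatever the waveform.

First, we explain why no protocol does better. The known energy relation [15, 16] implies ∫−ln(1−P) dδ ≤ πE/2. This restricts the size of the signal, whereas sensitivity depends on its slope. To connect the two, we place the transition amplitude in the off-diagonal entries of a 2 × 2 matrix with unit diagonal. The determinant of this matrix is 1−P, and the Fisher information of its eigenvalues is F/2. Supplementary Discussion 1 proves a sharp inequality between these quantities, and Supplementary Discussion 2 deduces the upper bound in Eq. (4). It also gives a sum rule with no asymptotic correction:

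$$\int_{-\infty}^{\infty}F(\delta)\,d\delta\le\frac{\pi}{2}\,E\,T^2 . \tag{5}$$

The constant π/2 is optimal, as the limit ΔB ≫ B\* of Eq. (4) shows.

Next, we describe a protocol that reaches the limit. Each shot contains two identical linear chirps of duration uT/2, one at each end of the interrogation. Here 0 < u < 1 is the duty cycle, and the Rabi frequency during a chirp is Ω̄/√u. Each chirp sweeps slightly more than the range max(ΔB, B\*). The instant of resonance depends on B, but the delay between the two resonances is (1−u/2)T for every B. Each passage splits the spin state with a field-independent Landau–Zener probability p ≤ 1/2. Cycling the phase of the second chirp gives an average information 2p(1−u/2)²T² at every field. To leading order,

$$\eta(B)\le\frac{\eta_{\rm opt}}{1-u/2}\quad\text{throughout the range} \tag{6}$$

(Supplementary Discussion 3). A small duty cycle attains Eq. (4). The threshold B\* is the widest range over which the available energy can make both splittings balanced. A logarithmic number of extra settings removes the 2π ambiguity at negligible cost (Supplementary Discussion 4).

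We now compare protocols at equal *peak* Rabi frequency Ω. The upper bound in Eq. (4) still applies with Ω̄ = Ω. Chirps of amplitude Ω cover a range uB\* with sensitivity η₀/(1−u/2). With u close to 1, they come within a factor of two of the bound for every ΔB.

For the adiabatic Berry sequence with N rotations, the signal is cos φ_g with φ_g = 4πN[1−δ/(δ²+Ω²)^{1/2}] [1]. Thus F = φ_g′², and φ_g changes by only 8πN over the whole field axis. A sensitivity η requires |φ_g′| ≥ Tη₀/η. It follows that γΔB ≤ 4AΩη/η₀, where A = 2πN/(ΩT) ≪ 1 is the adiabaticity parameter at zero field.

In phase estimation with two pulses of area π/2 per shot, E_j ≤ πΩ. Equation (5) then gives γΔB ≤ (π²/2)Ω(η/η₀)² for every fixed schedule of delays, phases and carrier frequencies. Table 1 collects these results.

**Table 1 | Range over which η ≤ 2η₀ can be maintained at peak Rabi frequency Ω.** All entries assume ideal readout. The last is the leading term for large ΩT.

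| Protocol | γΔB |
|---|---|
| Adiabatic Berry sequence [1] | at most 8AΩ |
| Any fixed schedule of Ramsey shots with π/2 pulses | at most 2π²Ω |
| Chirp pair | πΩ²T/(4 ln 2) ≈ 1.13 Ω²T |

For example, Ref. [1] used Ω/2π = 5 MHz, N = 3 and T = 8 µs. The last minimum of that Berry signal lies at |B| = 0.41 mT, and its best sensitivity with ideal readout is 6.7η₀. For the same Ω and T, the leading-order chirp formulas give 2η₀ across 51 mT. Ramsey schedules with ordinary pulses cannot hold 2η₀ across more than about 3.5 mT. To deliver the energy of the chirps, two rectangular π/2 pulses would need a Rabi frequency of 400 MHz. These values are calculated from the formulas above and are not measurements.

Finally, we consider imperfect sensors (Supplementary Discussion 5). The upper bounds remain valid under classical dephasing noise, static hyperfine shifts and readout errors. For low-contrast fluorescence readout, the chirp pair is still asymptotically optimal when 1/(γT) ≪ ΔB ≤ B\*. For larger ranges, a version that alternates between sub-bands is within a factor of two of optimal. We do not determine the exact constant in that regime, or under a peak-amplitude constraint. Attainment assumes that the spin stays coherent for the time T. Feedback and quantum memories lie outside the class considered.

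In summary, we have found the asymptotically exact relation between range, sensitivity and microwave power for pre-programmed magnetometry with a two-level spin. The decoupling of range from sensitivity sought in Ref. [1] is possible at the quantum limit and at every field in the range, up to the sharp threshold B\*. The result applies to frequency estimation with any qubit described by Eq. (1).

## Methods

**Model and notation.** Drives are piecewise continuous, and preparation and readout times are neglected. For an NV center, Eq. (1) requires a bias field that keeps the second spin transition outside the swept band. We measure δ from the center of the range and write

$$W=\gamma\Delta B,\qquad I=[-W/2,W/2],\qquad \Phi(y)=\min\{1,\,2(1-e^{-y})\}.$$

The leading factor in Eq. (4) is Φ(y) at y = πΩ̄²T/(4W). The function Φ is increasing and concave, with Φ(0) = 0. All constants implied by O(·) are absolute.

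Where P equals 0 or 1 we set F = 0. If the final state is a|0⟩ + b|1⟩, its δ-derivative has norm at most T/2. Hence F = 4(|a|′² + |b|′²) ≤ T² wherever 0 < P < 1, and η ≥ η₀.

**Published results used.**

1. *Matrix Fejér–Riesz theorem* [17]. A matrix trigonometric polynomial of degree at most m that is positive definite on the unit circle equals R†R there. Here R(z) is a matrix polynomial of degree at most m that is invertible for |z| ≤ 1.
2. *Bernstein–Szegő inequality* [18]. If an entire function x of exponential type at most s is real with |x| ≤ 1 on the real axis, then x′² + s²x² ≤ s² there.
3. *Landau–Zener formula* [19]. For H/ħ = (−κtσ_z + Ω_cσ_x)/2, the transition probability between σ_z eigenstates from t = −∞ to +∞ is 1 − exp(−πΩ_c²/2κ).

## Supplementary Discussion 1: A sharp inequality for Fisher information

In this section, angle brackets denote the mean over θ ∈ [0, 2π], primes denote θ-derivatives, and ‖·‖ is the Hilbert–Schmidt norm. For g > 0 define

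$$k_g(\lambda)=\lambda-g-g\ln(\lambda/g).$$

This function is convex and nonnegative, and it vanishes at λ = g.

**Lemma.** *Let f(θ) be a positive semidefinite matrix trigonometric polynomial of degree at most m, with det f not identically zero. Its eigenvalues λ_i(θ) satisfy, for every g > 0,*

$$\Big\langle\sum_i\frac{\lambda_i'^2}{\lambda_i}\Big\rangle\le 2m^2\Big\langle\sum_i k_g(\lambda_i)\Big\rangle. \tag{S1}$$

The constant is sharp. For the scalar f = 1 + c cos mθ with 0 < c < 1, and g = (1+√(1−c²))/2, both sides equal m²(1−√(1−c²)).

*Proof.* We may assume that f is positive definite. The general case follows by adding a multiple of the identity and letting it decrease to zero, using monotone convergence.

*Step 1: two factorizations.* Apply the Fejér–Riesz theorem to f and to its transpose. With z = e^{iθ}, this gives

$$f=R^\dagger R=QQ^\dagger,\qquad Q=\sum_{j=0}^mQ_jz^j,\qquad R=\sum_{j=0}^mR_jz^j,$$

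where Q and R are invertible on the closed disc. The mean-value property of ln|det Q| and ln|det R| gives

$$\ln|\det Q_0|^2=\ln|\det R_0|^2=\langle\ln\det f\rangle. \tag{S2}$$

The matrix V = Q⁻¹R† is unitary on the circle. Moreover, z^mV = Q(z)⁻¹Σ_kR_k†z^{m−k} is analytic on the closed disc. We can therefore write V = z^{−m}Σ_{l≥0}Θ_l z^l.

*Step 2: a pointwise bound.* We bound the information by a derivative of a factorization, as is familiar from purification bounds in metrology [20]. Put Y = Q′ + R′†V†. Since QV = R†,

$$YQ^\dagger+QY^\dagger=(QQ^\dagger)'+(R^\dagger R)'=2f'.$$

Choose locally analytic eigenvalues and orthonormal eigenvectors e_i of f. Then λ_i′ = e_i†f′e_i = Re(e_i†YQ†e_i), and ‖Q†e_i‖² = λ_i. The Cauchy–Schwarz inequality yields

$$\sum_i\frac{\lambda_i'^2}{\lambda_i}\le\|Y\|^2=\|Q'\|^2+\|R'\|^2+2\,{\rm Re\,Tr}(Q'VR'). \tag{S3}$$

*Step 3: the cross term.* By the expansion of V,

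$$X:=\langle{\rm Tr}(Q'VR')\rangle=-\sum_{j,k\ge1,\;j+k\le m}jk\;{\rm Tr}(Q_j\Theta_{m-j-k}R_k).$$

For 1 ≤ j ≤ m−1 let t_j = j/(m−j), so that jk = (m−j)(m−k)t_jt_k. The condition j+k ≤ m is equivalent to t_jt_k ≤ 1. For every term of the sum, therefore,

$$t_jt_k=e^{-|\ln t_j+\ln t_k|}=\int_{-\infty}^{\infty}(t_jt_k)^{i\nu}\,\frac{d\nu}{\pi(1+\nu^2)}.$$

Such Fourier representations are a standard tool for Schur multipliers [21]. Define Q^{(ν)} = Σ_{j=1}^{m−1}(m−j)t_j^{iν}Q_jz^j, and define R^{(ν)} in the same way. Then

$$X=-\int_{-\infty}^{\infty}\big\langle{\rm Tr}\big(Q^{(\nu)}VR^{(\nu)}\big)\big\rangle\frac{d\nu}{\pi(1+\nu^2)}.$$

The measure has total mass one and V is unitary. Cauchy–Schwarz and Parseval give

$$2|X|\le\sum_{j=1}^{m-1}(m-j)^2\big(\|Q_j\|^2+\|R_j\|^2\big).$$

*Step 4: conclusion.* Average Eq. (S3) and use j² + (m−j)² ≤ m²:

$$\Big\langle\sum_i\frac{\lambda_i'^2}{\lambda_i}\Big\rangle\le m^2\sum_{j=1}^m\big(\|Q_j\|^2+\|R_j\|^2\big)=m^2\big(2\langle{\rm Tr}f\rangle-\|Q_0\|^2-\|R_0\|^2\big).$$

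Apply μ ≥ g + g ln(μ/g) to each eigenvalue μ of Q₀Q₀†. By Eq. (S2), ‖Q₀‖² ≥ ⟨Σ_i[g + g ln(λ_i/g)]⟩. The same bound holds for ‖R₀‖², and Eq. (S1) follows. ∎

## Supplementary Discussion 2: Limit on range and sensitivity

**Proposition.** *Every shot of duration T and energy E satisfies Eq. (5). For an absolute constant C and every interval I of length W, it also satisfies*

$$\frac1W\int_IF\,d\delta\le T^2\left[\Phi\!\left(\frac{\pi E}{4W}\right)+C\,(WT)^{-1/4}\right]. \tag{S4}$$

*Proof. Step 1: discretization.* Divide the shot into 2m steps of length h = T/(2m). Replace step k by the instantaneous rotation generated by the drive integrated over that step, followed by free precession for a time h. The rotation angles θ_k obey Σθ_k² ≤ hE by Cauchy–Schwarz.

As m → ∞, the product converges to the true propagator locally uniformly in complex δ, so the δ-derivatives converge too. By Fatou's lemma it suffices to prove both bounds for the discretized shot, up to terms that vanish as m → ∞.

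With z = e^{iδh}, free precession is z^{−1/2}diag(1, z). Hence z^m a and z^m b are polynomials of degree at most 2m, and the constant term of z^m a is Π cos(θ_k/2). The amplitudes a and b have period 2π/h in δ and contain frequencies of modulus at most T/2. Differentiating the product gives |a′| ≤ T/2 and |a″| ≤ T²/4.

Write ∮ for the integral over one period, and set r = |b| and w = −ln(1−r²) ≥ 0. Jensen's formula for z^m a gives

$$\oint w\,d\delta\le-\frac{2\pi}{h}\sum_k\ln\cos^2\frac{\theta_k}{2}\le\frac{\pi E}{2}+o(1). \tag{S5}$$

This is the known pulse-energy inequality [15, 16].

*Step 2: the sum rule.* The matrix

$$f_b=\begin{pmatrix}1&b^*\\ b&1\end{pmatrix}$$

has eigenvalues 1 ± r, for which Σλ′²/λ = 2r′²/(1−r²) = F/2 and Σk₁(λ) = w. In the variable δ, the degree in Eq. (S1) is replaced by the highest frequency, T/2. The Lemma gives ∮F dδ ≤ T²∮w dδ. With Eq. (S5), this proves Eq. (5).

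*Step 3: a window for I.* Set ξ = (WT)^{−1/4}. Because F ≤ T², we may assume ξ ≤ 1/2. Enlarge I by ξW at each end. Convolve the indicator of the enlarged interval with the Fejér kernel (1−cos sδ)/(πsδ²), where s = ξT, and periodize with period 2π/h.

For small h, the result φ is a trigonometric polynomial with frequencies at most s, and

$$0\le\varphi\le1,\qquad\oint\varphi\,d\delta=(1+2\xi)W,\qquad 1-\varphi\le\varepsilon:=\frac{4}{\pi s\xi W}=\frac{4\xi^2}{\pi}\ \text{ on }I.$$

The Bernstein–Szegő inequality applied to 2φ−1 gives |φ′| ≤ s√ε on I.

Let y = πE/(4W) and g = e^{−y}. We apply the Lemma to

$$f=\varphi f_b+(1-\varphi)\,g\,\mathbb 1,$$

whose frequencies are at most T/2 + s. Its eigenvalues are λ_± = φ(1±r) + (1−φ)g. Convexity of k_g and k_g(g) = 0 imply

$$\sum_\pm k_g(\lambda_\pm)\le\varphi\sum_\pm k_g(1\pm r)=\varphi\,(2-2g-2gy+gw).$$

Here 0 ≤ 2−2g−2gy ≤ 2, and ∮φw dδ ≤ 2yW + o(1) by Eq. (S5). Therefore

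$$\int_I\sum_\pm\frac{\lambda_\pm'^2}{\lambda_\pm}\,d\delta\le WT^2\,[\,1-g+O(\xi)\,]+o(1). \tag{S6}$$

*Step 4: removing the window.* Write λ_± = S(1 ± cr), with S = φ + (1−φ)g and c = φ/S. Then

$$\sum_\pm\frac{\lambda_\pm'^2}{\lambda_\pm}=\frac{2S'^2}{S}+\frac{2S\,(cr)'^2}{1-c^2r^2}.$$

On I, both S and c lie in [1−ε, 1]. Also |c′| = g|φ′|/S² = O(s√ε) and 1−c²r² ≤ |a|² + 2ε. Since |r′|/|a| = √F/2 ≤ T/2, expanding the square gives, almost everywhere on I,

$$\sum_\pm\frac{\lambda_\pm'^2}{\lambda_\pm}\ge\frac{2r'^2}{|a|^2+2\varepsilon}-O(\xi T^2)=\frac F2-\frac{\varepsilon F}{|a|^2+2\varepsilon}-O(\xi T^2). \tag{S7}$$

It remains to bound the middle term. Where |a|² ≥ 1/2, it is at most 2εT². Elsewhere, F = 4|a|′²/(1−|a|²) ≤ 8|a′|². Let x be Re a or Im a, and put σ = √(2ε). Integration by parts gives

$$\int_I\frac{\sigma^2x'^2}{x^2+\sigma^2}\,d\delta=\int_Ix'\Big(\sigma\arctan\frac x\sigma\Big)'d\delta\le\frac{\pi\sigma}{2}\Big(T+\frac{WT^2}{4}\Big)=O(\xi WT^2).$$

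Because x² ≤ |a|², the middle term of Eq. (S7) integrates to O(ξWT²). Equations (S6) and (S7) now bound the mean of F over I by T²[2(1−e^{−y}) + O(ξ)]. Together with F ≤ T², this is Eq. (S4). ∎

**From shots to protocols.** Apply Eq. (S4) to each shot and use T_j ≤ T:

$$\frac1W\int_IF_j\,d\delta\le T_jT\left[\Phi\!\left(\frac{\pi T}{4W}\frac{E_j}{T_j}\right)+C(WT)^{-1/4}\right].$$

Sum over j and use the concavity of Φ with weights T_j/ΣT_j. The infimum of ΣF_j over I cannot exceed its mean. Equation (5) can be summed in the same way. With y = πΩ̄²T/(4W), we obtain

$$\left(\frac{\eta_0}{\eta_{\rm opt}}\right)^2\le\min\left\{1,\ 2y,\ \Phi(y)+C(WT)^{-1/4}\right\}. \tag{S8}$$

For y ≥ ln 2, the first entry equals Φ(y). For y < ln 2, the second is Φ(y)[1+O(y)]. Since WT = π(Ω̄T)²/(4y), the third is then Φ(y)[1+O(y^{−3/4}(Ω̄T)^{−1/2})]. Use the second entry for y ≤ (Ω̄T)^{−2/7} and the third otherwise. This proves the upper bound in Eq. (4).

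## Supplementary Discussion 3: Sensitivity of the chirp pair

A protocol for the range B\* also serves any smaller range, so we assume y = πΩ̄²T/(4W) ≤ ln 2. For 0 < u < 1 set

$$\tau=\frac{uT}{2},\qquad\Omega_c=\frac{\bar\Omega}{\sqrt u},\qquad\zeta=(W\tau)^{-1/4},\qquad\kappa=\frac{(1+2\zeta)W}{\tau}.$$

Since Wτ ≥ u(Ω̄T)²/2, we have ζ = O(u^{−1/4}(Ω̄T)^{−1/2}). We take ζ to be small.

A chirp is Ω(t) = Ω_c exp(iκt²/2) for |t| ≤ τ/2, with t measured from its center. A shot consists of a chirp, a gap G = T−2τ, and the same chirp multiplied by e^{iχ}. Its energy is Ω̄²T.

**One chirp.** In the frame that follows the drive phase, the Hamiltonian divided by ħ is H̃(t) = [(δ−κt)σ_z + Ω_cσ_x]/2. The frame rotation is the same at both ends of the chirp and does not affect the populations below. Write the propagator as

$$M=\begin{pmatrix}\alpha&-\beta^*\\ \beta&\alpha^*\end{pmatrix}.$$

The corresponding infinite sweep has transition probability

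$$p=1-e^{-\pi\Omega_c^2/2\kappa}=1-e^{-y/(1+2\zeta)}\le\tfrac12 .$$

In particular, Ω_c² = O(pκ) and 2p = Φ(y)[1+O(ζ)].

For δ ∈ I, the omitted tails |t| ≥ τ/2 have |δ−κt| ≥ ζW. On either tail, H̃ is diagonalized by a rotation through an angle of modulus ϑ(t) = arctan(Ω_c/|δ−κt|). This angle decreases monotonically away from the chirp. In operator norm, the rotation differs from the identity by at most ϑ/2, and it adds a term of norm |dϑ/dt|/2 to the Hamiltonian.

Adding the two endpoint errors and the integral of this term shows that the propagator of any finite part of a tail is within Ω_c/(ζW) of a diagonal unitary. The Landau–Zener formula therefore gives

$$\big|\,|\beta|-\sqrt p\,\big|\le\frac{2\Omega_c}{\zeta W}=O(\zeta\sqrt p),\qquad q:=|\beta|^2=p\,[1+O(\zeta)]. \tag{S9}$$

Changing δ is equivalent to shifting both ends of the sweep in time. This gives the exact identity ∂_δM = (i/κ)[H̃(τ/2)M − MH̃(−τ/2)]. Its upper-left entry is

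$$\alpha'=-\frac{i\tau}{2}\alpha+\frac{i\Omega_c}{\kappa}\,{\rm Re}\,\beta. \tag{S10}$$

By Eq. (S9), |α| is bounded away from zero. Also Ω_c/κ = O(ζ²τ). Hence −2(arg α)′ = τ[1+O(ζ²)].

**Two chirps.** Multiplying the three propagators gives exactly

$$P=v\cos^2\frac\psi2,\qquad v=4q(1-q),\qquad\psi=\delta G-2\arg\alpha-\chi. \tag{S11}$$

By Eq. (S10), ψ′ = (T−τ)[1+O(ζ²)]. Wherever 0 < P < 1,

$$F=\frac{\big(v'\cos\frac\psi2-v\psi'\sin\frac\psi2\big)^2}{v\big(1-v\cos^2\frac\psi2\big)}.$$

On averaging over χ, the cross term vanishes because it is odd in ψ, and the v′² term is nonnegative. Thus

$$\frac1{2\pi}\int_0^{2\pi}F\,d\chi\ge\psi'^2\big(1-\sqrt{1-v}\big)=2\min(q,1-q)\,\psi'^2\ge\Phi(y)\,(T-\tau)^2\,[1-O(\zeta)]. \tag{S12}$$

A finite phase cycle suffices. As a function of χ, the expression for F is a ratio of trigonometric polynomials of degree one, with values in [0, T²]. Unless it is constant, it takes each value at most twice, so its total variation is at most 2T². At most two phases have P ∈ {0, 1}. The mean over K equally spaced phases therefore falls short of the continuous mean by at most 4T²/K.

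For K ≥ 1/(pζ) we obtain, at every δ ∈ I,

$$\left(\frac{\eta_0}{\eta(B)}\right)^2\ge\Phi(y)\left(1-\frac u2\right)^2[1-O(\zeta)]. \tag{S13}$$

The choice u = (Ω̄T)^{−2/5} makes the total relative loss O((Ω̄T)^{−2/5}). Together with Supplementary Discussion 2, this proves Eqs. (4) and (6).

## Supplementary Discussion 4: Removal of the phase ambiguity

We use the standard doubling procedure of non-adaptive phase estimation [22]. Let d_j = 2^{−j}G for j = 0, …, J, where J = O(log WT) is the least nonnegative integer with Wd_J ≤ π. Add shots with gaps G and G−d_j, each at the four phases χ = 0, π/2, π, 3π/2. Pad these shots with idle time to length T.

The power budget is unchanged. If we also take K ≥ (J+2)/ζ, the added shots form a fraction O(ζ) of the list, so Eq. (S13) still holds.

For a gap G̃, Eq. (S11) gives

$$P_{0}-P_{\pi}+i\,(P_{\pi/2}-P_{3\pi/2})=v\,e^{i(\delta\tilde G-2\arg\alpha)},$$

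and v > 0 on I by Eq. (S9). The ratio of the values for gaps G and G−d_j is exactly exp(iδd_j), because the phase of the chirps cancels. Since |δd_J| ≤ π/2, the signals determine δ uniquely on I. This completes the proof of the Theorem. ∎

The reconstruction is stable. Suppose that every δd_j is known modulo 2π to within ε₁ ≤ π/4. Then δd_J is known without wrapping. Doubling an unwrapped estimate of δd_j predicts δd_{j−1} to within 2ε₁, and the nearest branch is the correct one because 3ε₁ < π. The final estimate δ̃ has error at most ε₁/G. By Hoeffding's inequality, O(v⁻²ε₁⁻² ln[(J+2)/ε₂]) repetitions of each added setting suffice for failure probability ε₂.

The sensitivity in Eq. (3) is also attained by an explicit estimator. After n repetitions of the list, δ̃−δ is of order n^{−1/2} in probability. Let P̂_j be the observed frequency for shot j, and set

$$\hat\delta=\tilde\delta+\frac{1}{\sum_jF_j}\sum_j\frac{P_j'\,(\hat P_j-P_j)}{P_j(1-P_j)}.$$

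The model quantities are evaluated at δ̃, and the sums run over shots for which both outcomes have occurred. With probability tending to one, these are exactly the shots with 0 < P_j(δ) < 1. Taylor expansion about δ cancels the term linear in δ̃−δ. The central limit theorem then shows that √n(δ̂−δ) is asymptotically normal with variance 1/ΣF_j(δ).

## Supplementary Discussion 5: Noise and fluorescence readout

A classical noise field along z, including a static hyperfine shift, can be removed by a δ-independent change of frame. This changes the phase of Ω(t) but not its energy. The Proposition therefore holds for each noise realization. Fisher information is convex under mixing and cannot increase under readout errors, so Eqs. (5) and (S8) persist.

In the limit of low-contrast fluorescence readout, the noise is independent of P. The information per shot is then a fixed efficiency factor times

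$$F_{\rm fl}=(2P')^2=4P(1-P)F\le F.$$

There is one further bound in this case. The function x = 1−2P has exponential type at most T and satisfies |x| ≤ 1. Applying the Bernstein–Szegő inequality to x and to x′/T gives |xx″| ≤ T²−x′². Integration by parts then yields

$$\int_Ix'^2\,d\delta\le2T+\int_I(T^2-x'^2)\,d\delta,\qquad\text{so}\qquad\frac1W\int_IF_{\rm fl}\,d\delta\le\frac{T^2}{2}+\frac TW.$$

For any protocol, the worst-case value of ΣF_fl,j/(TΣT_j) is therefore at most min{1/2 + 1/(WT), 2y}.

For the chirp pair, Eq. (S11) shows that the mean of F_fl over K ≥ 3 equally spaced phases is at least v²ψ′²/2. The protocol designed for the range B\* has v → 1 and ψ′/T → 1. It thus attains the value 1/2, which is asymptotically optimal for 1/(γT) ≪ ΔB ≤ B\*.

For larger ranges, alternate among L = ⌈ΔB/B\*⌉ ≥ 2 sub-bands of width B\*, keeping the full-range unwrapping shots as a vanishing fraction of the list. This achieves 1/(2L) to leading order. Since 2y < 2 ln 2/(L−1), the upper bound exceeds this value by a factor of at most min{L, (4 ln 2)L/(L−1)} < 4. The sensitivity is therefore within a factor of two of optimal.
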